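\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\T}{{\bf T}}\newcommand{\cT}{\mathcal T}\newcommand{\cO}{\mathcal O}
\newcommand{\Hp}{H^1_{\rm par}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ethm}{Existence Theorem}

\begin{document}
\begin{center}
{\LARGE\bf On symplectically and orthogonally rigid\\[1mm] local systems of arbitrary rank}
\end{center}
\begin{center}
Claude\\
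Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a quasi-unipotent $\Sp_n(\CC)$- or $\Or_n(\CC)$-rigid local system of any rank can be built from local systems of rank one by geometric operations, provided that one local monodromy is maximally unipotent, a transvection or a reflection. Seven simple eigenvalues at one point also suffice, and for $n\le7$ no local hypothesis is needed. The new step is to apply the exceptional isomorphisms of small orthogonal groups to an associated difference module.
\end{abstract}

\section{Introduction}

Katz \cite{K1} proved that every linearly rigid local system on the punctured projective line arises from one of rank one by middle convolutions and twists. His algorithm stops too early for local systems which are rigid only in a smaller group. Bogner and Reiter \cite{BR} completed it for $\Sp_4(\CC)$ by means of tensor operations and pullbacks. Dettweiler and Reiter \cite{DR2} did the same for $\Or_7(\CC)$-rigid systems with monodromy group $G_2$, and asked whether all orthogonally rigid systems admit such a construction. Patrikis \cite{Pa} gave further examples.

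Two general results are relevant here. F\ae rgeman \cite{F} derives the geometric origin of rigid $G$-local systems, for every reductive $G$, from the tamely ramified geometric Langlands programme. His proof uses results announced there as forthcoming, and it gives no construction from rank one. For three singular points, Simpson and Lennen bound the rank to which middle convolution reduces a symplectic or orthogonal character variety of dimension greater than two, see \cite{Le}.

We identify local systems which agree on a Zariski open subset of $\PP^1$. Following \cite{BR}, we call a local system \emph{geometrically constructible} if it lies in the smallest class which contains the rank one systems of finite order and is closed under
\begin{itemize}
\item subquotients, direct sums and tensor products,
\item middle Hadamard products, that is, multiplicative middle convolutions,
\item rational pullbacks, and direct images under rational maps of degree two.
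\end{itemize}
The direct images are listed because they undo the quadratic pullbacks used in \cite{BR}. The class is closed under Katz's operations, and its members have geometric origin, cf.\ \cite[Chapter II]{An}.

For a matrix $T$, let $t(T)$ be the sum, over its eigenvalues, of the size of the largest Jordan block minus the size of the second largest. The latter is zero if there is only one block.

\begin{ethm}[cf.\ Theorem \ref{main}]
An irreducible, quasi-unipotent, $\Sp_n(\CC)$- or $\Or_n(\CC)$-rigid tuple $(T_1,\dots,T_k)$ is geometrically constructible in each of the following cases.
\begin{enumerate}
\item[(i)] $n\le7$.
\item[(ii)] $t(T_i)\ge7$ for some $i$.
\item[(iii)] Some $T_i$ is, up to sign, a transvection or a reflection.
\end{enumerate}
\end{ethm}

Case (i) includes the tuples of \cite{BR} and \cite{DR2}. Condition (ii) holds if some $T_i$ has seven simple eigenvalues, or a minimal polynomial of degree at least $(n+7)/2$. Together, (i) and (ii) cover every rigid tuple containing a single Jordan block of size $n$. This is the case of maximally unipotent monodromy, which is the one relevant to Calabi--Yau operators.

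The exceptional isomorphisms cannot be applied in rank ten, say, and middle convolution need not lower such a rank. We therefore pass to an orthogonal difference module, whose dimension turns out to be at most four. Its tensor decomposition translates back into a Hadamard product of pullbacks of linearly rigid systems. Hadamard products of two factors of higher rank belong to the definition in \cite{BR}, but not to the shorter list of operations in the question of \cite{DR2}. We do not prove constructibility for all rigid tuples without a hypothesis. Section~\ref{rest} describes a type of rank eight which the method does not reach.

Section two collects facts on middle convolution and conjugacy classes. Section three proves the theorem up to one proposition, which is established in section four.

\section{Rigidity and the middle convolution}

\subsection{Rigidity}
A tuple $\T=(T_1,\dots,T_k)$ with product $1$ is the same as a local system $V$ on $\PP^1\setminus\{s_1,\dots,s_k\}$. Our tuples are quasi-unipotent. A \emph{twist} is a tensor product with a rank one system of finite order. The parabolic cohomology $\Hp(W)=H^1(\PP^1,j_*W)$ of a local system $W$ satisfies
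\begin{equation}\label{scott}
0\le\dim\Hp(W)=\sum_i\rk(T_i-1\mid W)-2\rk W+h^0(W)+h^0(W^\vee).
\end{equation}
The inequality is Scott's lemma \cite{Sc}. The space $\Hp(\Hom(A,B))$ classifies the extensions of $A$ by $B$ which split near every $s_i$. We call these \emph{parabolic}.

An irreducible $V$ is \emph{linearly rigid} if $\Hp(\End V)=0$. It is then constructible by \cite{K1}. An irreducible $V$ with values in $G=\Sp_n$ or $\Or_n$ is \emph{rigid} if $\Hp(\mathfrak g)=0$. By \eqref{scott}, this is the dimension formula $\sum\operatorname{codim}C_G(T_i)=2\dim G$. Dualizing extensions defines an involution of $\Hp(\End V)$, induced by minus the adjoint. Its fixed space is $\Hp(\mathfrak g)$, so \emph{$V$ is rigid if and only if this involution fixes no nonzero vector}.

\subsection{Basic properties of the middle convolution}
The \emph{columns} of $T$ for the eigenvalue $\xi$ are the numbers $\dim\ker(T-\xi)^j/\ker(T-\xi)^{j-1}$, $j\ge1$. They form a decreasing sequence. Zero columns are ignored unless we select them.

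Let $\xi_1,\dots,\xi_k$ be roots of unity with product $\lambda$. Let $L_t$ be the rank one system with monodromy $\xi_i^{-1}$ at $s_i$ and $\lambda$ at $t$. The local system $\MC_\xi V$ with fibres $\Hp(V\otimes L_t)$ is defined up to twist, and is $V$ if $\lambda=1$. For $s_k=\infty$ and $\xi_1=\dots=\xi_{k-1}=1$ it is Katz's $\MC_\lambda V$. Systems related by such operations and twists are \emph{Katz equivalent}.

Suppose that $V$ is irreducible of rank $n$ and not linearly rigid, and that $\lambda\ne1$. Then the following hold \cite{K1,DR1}.
\begin{enumerate}
\item[(M1)] $V'=\MC_\xi V$ is irreducible and not linearly rigid. Its rank is $n+\gamma$, where $\gamma=\sum\rk(T_i-\xi_i)-2n$. There are $\xi_i^*$ with product $\lambda^{-1}$ such that $T_i'/\xi_i^*$ on $V'/\ker(T_i'-\xi_i^*)$ is conjugate to $\lambda T_i/\xi_i$ on $V/\ker(T_i-\xi_i)$.
\item[(M2)] There are natural isomorphisms $\MC_\mu\MC_\lambda\cong\MC_{\mu\lambda}$ and, up to twist, $(\MC_\xi V)^\vee\cong\MC_{\xi^{-1}}(V^\vee)$.
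\end{enumerate}
Thus the first column for $\xi_i$, which we call \emph{selected}, changes by $\gamma$, and all other columns keep their sizes. By \eqref{scott}, $\gamma<0$ forces $\lambda\ne1$.

\begin{lemma}\label{ext}
Suppose that all composition factors of $A$ and $B$, and their convolutions, have rank greater than one. Then $\MC_\xi$ induces a natural isomorphism
\[\Hp(\Hom(A,B))\cong\Hp(\Hom(\MC_\xi A,\MC_\xi B)).\]
\end{lemma}
\begin{proof}
For such systems (M2) and the formulae of (M1) remain valid \cite{DR1}. Hence a parabolic extension is taken to a short exact sequence whose middle term is locally isomorphic to the sum of the outer terms. Such a sequence splits locally. The inverse map comes from (M2).
\end{proof}

The following two operations go back to \cite[Section 5]{DR1} and to Simpson's quadratic convolution, see \cite{Le}. The relations used in the proof are those of the Weyl group of a star-shaped quiver, cf.\ \cite{CBS}.

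\begin{prop}\label{moves}
Let $V$ be rigid and not linearly rigid.
\begin{enumerate}
\item[(A)] If all $\xi_i=\pm1$ and $\lambda=-1$, then $\MC_\xi V$ is rigid of the opposite type, with all $\xi_i^*=\pm1$.
\item[(B)] Let $\xi_1\ne\pm1$, let $\xi_i=\pm1$ for $i\ge3$, and assume $\gamma<0$. Put $\xi_1'=\xi_1^{-1}$. If $\xi_2\ne\pm1$, put $\xi_2'=\xi_2^{-1}$; otherwise let $\xi_2'$ be either sign. Let $c$ be the first column of $T_2$ for $\xi_2$, and $c'$ the first other column for $\xi_2'$. Apply $\MC_\xi$. Then convolve again, selecting the images of the first column for $\xi_1'$, of $c'$, and of the columns already selected for $i\geq3$. Up to twist, the result is rigid of rank $n+2\gamma+c-c'$.
\end{enumerate}
\end{prop}
\begin{proof}
In (A), the form on $\MC_\xi V$ is the cup product, which has the opposite symmetry. By (M2), the isomorphism of Lemma \ref{ext} respects the involutions. So rigidity is preserved.

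In (B), the product of the eigenvalues selected in the second step is $\lambda^{-1}$ or $\pm\xi_1^{-1}$, hence not $1$. The images of the columns for $\xi_1',\xi_2'$ are first columns. Indeed, otherwise $\lambda\xi_i'/\xi_i=1$, and the image would follow the new selected column. This is impossible for a pair of signs, as $\lambda\ne\pm1$ in that case. It is impossible for an inverse pair, as $\gamma<0$. The rank now follows from (M1).

Mark $s_1,s_2$ by the ordered pairs $(\xi_i,\xi_i')$, and the other points by $\xi_i$. Let $\sigma_0$ be convolution at the first marks, with the marks carried along by (M1). Let $\sigma_1,\sigma_2$ exchange the two marks at $s_1,s_2$. Placing $s_i$ at infinity, (M2) gives $\sigma_0^2=1$ and $\sigma_0\sigma_i\sigma_0=\sigma_i\sigma_0\sigma_i$. So $S_4$ acts on marked systems up to twist.

Dualizing and inverting the marks commutes with this action, and acts on $V$ as an element of $\langle\sigma_1,\sigma_2\rangle$. Our operation $\sigma_0\sigma_1\sigma_2\sigma_0$ normalizes that subgroup. The result is therefore self-dual up to twist, and a twist of it is self-dual. All identifications are natural, so rigidity follows as in (A).
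\end{proof}

\subsection{The numerology of conjugacy classes}
Put $\eps=1$ for $\Sp_n$ and $\eps=-1$ for $\Or_n$. Let $T\in G$ be non-scalar. Its sequences of columns for $1$ and $-1$ are its two \emph{strings}. The remaining columns are \emph{paired}, by $\xi\leftrightarrow\xi^{-1}$. For the eigenvalues $\pm1$, Jordan blocks of odd size in $\Sp_n$, and of even size in $\Or_n$, have even multiplicity. We refer to this as the \emph{parity rule}.

Let $o$ be the number of blocks of odd size with eigenvalue $\pm1$. It is the sum of the alternating sums of the two strings. Give the $j$-th column of a string the sign $\eta=\eps(-1)^{j-1}$, and a paired column $\eta=0$. Summing over all columns $c$, the usual centralizer formula reads
\[2\dim C_G(T)=\sum c^2+\eps o=\sum c(c+\eta).\]
Let $m$ be the largest column, and put
\[r=n-m,\quad S=\sum c(m-c),\quad p=m+\eps(m-o),\quad E=S+p-m,\quad w=E+r .\]
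Then $0\le p\le2m$ and $E=\eps m+\sum c(m-c-\eta)$. If a string starts with $m$, we call that column the \emph{top}, and
\begin{equation}\label{top}
E=\sum_{c\text{ not the top}}c(m-c-\eta).
\end{equation}
We have $2\operatorname{codim}C_G(T)=r(n+\eps)+E$. So, with $b=\sum r_i-2n$, a tuple of non-scalar elements is rigid exactly when
\begin{equation}\label{dim}
(n+\eps)b+\sum E_i=0,\qquad\text{equivalently}\qquad(n+\eps-1)b+\sum w_i=2n .
\end{equation}
Finally, put
\[\kappa=\max_{a\in\CC}\dim\ker(T^2-aT+1)\ \text{ in }\Or_n,\qquad\kappa=\dim\ker(T^2-1)\ \text{ in }\Sp_n .\]
We call $T$ \emph{balanced} if $S=p=0$, \emph{neutral} if moreover it has only two columns, and \emph{cyclic} if $m=1$. Note that $t(T)$ is the number of columns equal to $1$.

\begin{lemma}\label{num}
\begin{enumerate}
\item[(a)] A balanced $T$ has an even number of columns, all equal, and $E=-m$, $\kappa=2m$. In $\Sp_n$ this requires $4\mid n$. Every other $T$ has $E\ge0$.
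\item[(b)] If $r\le n/2$, then $E\ge r(n-2r-1)$, with equality only if $\kappa=n$. If $r=1$, then $E=n-1$. If $r=n/2$ and $T$ is not neutral, then $E\ge m-2$.
\item[(c)] Let $n\ge6$ be even. Then $w=0$ if $T$ is neutral, $w=n/2$ if $T$ is balanced with four columns, and $w>n/2$ otherwise. If $r<n/2$, then $w\ge n-2$.
\item[(d)] In $\Or_n$, $E<r$ implies $\kappa\ge2m-1$. If $E\le r$ and $n>2m$, then $\kappa\ge2m-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each column smaller than $m$ contributes at least $m-1$ to $S$. If there is none, then $p\in\{0,m,2m\}$. Here $p=0$ means that both strings have even length in $\Or_n$, and odd length in $\Sp_n$; in the latter case $m$ is even by the parity rule. If there is exactly one smaller column, it ends a string, and $p\ge1$. This gives (a) and the last assertion of (b).

For $r\le n/2$ we have $S\ge r(m-r)$ and $p\ge m-r$. Equality in both means that there are two columns and that $\kappa=n$. For $r=1$ we have $S=n-2$ and $p=n$. This proves (b), and (c) follows from (a) and (b).

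For (d), assume $\kappa\le2m-2$. Split the strings into consecutive pairs $(c,c')$, allowing $c'=0$. Then
\[E-r=\sum_{c\text{ paired}}c(m-c-1)+\sum_{(c,c')}\bigl(c(m-c)+c'(m-c'-2)\bigr).\]
Every term is nonnegative. It vanishes only for a paired column $m-1$, or for a pair $(m,0)$, $(m,m-2)$ or $(m-1,m-1)$. Each of these except $(m,0)$ gives $\kappa\ge2m-2$. If only pairs $(m,0)$ occur, then $n\le2m$.
\end{proof}

\section{Classification of rigid tuples}

Call a rigid tuple \emph{admissible} if it satisfies (i), (ii) or (iii) of the introduction.

\begin{thm}\label{main}
Every admissible tuple is geometrically constructible.
\end{thm}

We use induction on $n$. We may assume that $\T$ is not linearly rigid and, after a twist, that no $T_i$ is scalar. We may also assume that $\T$ is \emph{minimal}, that is, not Katz equivalent to an admissible tuple of smaller rank. If $n\ge8$, we fix a \emph{distinguished} element satisfying (ii) or (iii).

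The proof has three steps. We first treat the small orthogonal groups, then the case $b<0$, and then the case $b\ge0$. Most cases end with the following criterion, proved in Section \ref{diff}. Put $\rho_i=\min_\pm\rk(T_i\mp1)$ and
\[d=(n-\kappa_1)+(n-\kappa_2)+2\sum_{i\ge4}\rho_i .\]

\begin{prop}\label{crit}
A rigid tuple is geometrically constructible if, for some numbering of the singular points, either $d\le3$, or $d=4$ and $\kappa_1=n$.
\end{prop}

\subsection{The groups $\Or_n$ for $n\le5$, and $\SO_6$}\label{small}
Rank one is trivial, and $\Sp_2$-rigid systems are linearly rigid. We use the exceptional isomorphisms as in \cite{BR}. Up to twist, a rigid system in $\Or_3$, $\Or_5$ or $\SO_6$ is a summand of a tensor square of a rigid system in $\SL_2$, $\Sp_4$ or $\SL_4$. The $\Sp_4$ system is covered by the induction, and the other two are linearly rigid.

In $\Or_2$ we have $\mathfrak g=\det V$. So $\det V$ has two singular points, and $V$ is a quadratic direct image of a rank one system.

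In $\Or_4$, let $C$ be the cover of degree at most two defined by $\det V$. Then $V|_C=R_1\otimes R_2$ with semisimple $R_i$ of rank two, and $\Hp(C,\End_0R_i)=0$. If $C$ is rational, each $R_i$ is linearly rigid or a sum of rank one systems, and we are done. Otherwise the Euler characteristic forces $C$ to be elliptic, and $\End_0R_i$ to be unramified without invariants. Then each $\End_0R_i$ is the sum of the three nontrivial quadratic characters. So $V|_C$ is a sum of four characters, which contradicts the irreducibility of $V$.

\subsection{The case $b<0$}
Let $n\ge4$, and let $I$ be the set of $i$ for which no string of $T_i$ starts with $m_i$. These have $r_i\ge n/2$, so $|I|\le3$.

Suppose $|I|=3$. Choose a rank two tuple $K$ as follows. For $i\in I$, its eigenvalues are a pair $\xi_i^{\pm1}$ with columns $m_i$ in $T_i$. For $i\notin I$, it is the scalar belonging to the top of $T_i$. Such a $K$ exists, since three traces in $\SL_2$ can be prescribed freely. For $\Hom(K,V)$ the sum of ranks in \eqref{scott} is $2\sum r_i<4n$. This gives a nonzero map between $K$ and $V$, which is absurd.

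An operation of Proposition \ref{moves} which lowers the rank, and selects only largest columns of the distinguished element, preserves admissibility. Indeed, an eigenspace of codimension one persists, the columns $1$ persist if $m\ge2$, and a cyclic element stays cyclic. So minimality excludes $|I|=0$ by (A), and $|I|=2$ by (B).

Thus we may take $I=\{1\}$. Put $\beta=-b$. As $T_2,\dots,T_k$ have no common eigenvector, we have
\[\sum_{j\ne1}r_j=n+m_1-\beta\ge n,\qquad\text{so}\qquad\beta\le m_1 .\]

\begin{lemma}\label{over}
After passing to a Katz equivalent tuple with the same columns, $\T$ is orthogonal, $T_1$ is balanced, and $\beta\in\{1,m_1\}$. If $j\ne1$ and $T_j$ is distinguished, its columns are $(\beta+1,1,\dots,1)$. Every other $T_j$ with $j\ne1$ has paired columns $m_j-\beta$ only, and a single string. This string is $(m_j)$ or, if $\beta=1$, possibly $(m_j,m_j-2)$.
\end{lemma}
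\begin{proof}
We first show that $E_j\ge\beta r_j$ for $j\ne1$. If $T_j$ is not distinguished, minimality and (B), applied at $s_1$ and $s_j$, give
\begin{equation}\label{gap}
c\le m_j-\beta\ \text{ for paired }c,\qquad c\le m_j-2\beta\ \text{ for the other columns except the top.}
\end{equation}
The claim then follows from \eqref{top}.

Now let $T_j$ be distinguished. If $r_j=1$, then $E_j=n-1>\beta$. Otherwise $t(T_j)\ge7$, and \eqref{gap} still holds for $c\ge2$, because the operation leaves the columns $1$ alone. Suppose $\beta\ge m_j$. Then all columns but the top equal $1$. Applying (B) to the top and the next largest column of a string, possibly zero, lowers the rank and makes $T_j$ cyclic. This contradicts minimality, so $\beta\le m_j-1$. By the parity rule, the signs $\eta$ of the columns $1$ have sum at most $0$. Hence \eqref{top} again gives $E_j\ge\beta r_j$, with equality only for the columns $(\beta+1,1,\dots,1)$.

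Now \eqref{dim} yields $E_1\le\beta(\eps+\beta-m_1)$.

In $\Or_n$ the right side is at most $-m_1$, with equality only for $\beta\in\{1,m_1\}$. By Lemma \ref{num}(a), $T_1$ is balanced and all the estimates above are equalities. For a column of a string other than the top, equality in \eqref{top} and \eqref{gap} means $\beta=\eta=1$ and $c=m_j-2$. This gives the stated form.

In $\Sp_n$ we have $E_1=m_1+\sum c(m_1-c-\eta)\ge m_1$. Hence $\beta=m_1$ and every term of the sum vanishes. If $T_1$ is distinguished, it is therefore cyclic, and it has no eigenvalue $\pm1$ because $1\in I$. Otherwise it has none either, since (A) would lower the rank. Apply (A), selecting the tops and, at $s_1$, a zero column for the appropriate sign. Then $\gamma=0$, and we obtain an orthogonal tuple with the same columns and with $I=\{1\}$.
\end{proof}

In particular $n$ is even. For $n=4$ or $6$ we are in $\Or_4$ or $\SO_6$, and we are done.

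Let $n\ge8$. A non-distinguished $T_j$ with $j\ne1$ is of one of two kinds:
\begin{itemize}
\item it has no paired column, and then $\beta=1$, $r_j=n/2-1$ and $\kappa_j=n$;
\item it has paired columns, and then $\kappa_j\ge2(m_j-\beta)$ and $r_j\ge2(m_j-\beta)$, so $3r_j\ge2(n-\beta)$.
\end{itemize}
For $\beta=1$, the second kind has $r_j>n/2$.

If $T_1$ is distinguished, it is cyclic and $\beta=1$. The other $r_j$ sum to $n$, so there are two of them, and one is of the first kind. The other has $m_j=n/2-1$ and $\kappa_j\ge n-4$. Proposition \ref{crit} applies.

If $T_1$ is not distinguished, the $r_i$ of the non-distinguished elements sum to $n+1$. Suppose $\beta=m_1\ge2$. Then the $r_j$ with $j\neq1$ among them sum to $\beta+1$. For $\beta\le n/4$ this is impossible, as $r_j\ge n/2$. For $\beta=n/2$ it is impossible, as $n/3\le r_j<n/2$.

So $\beta=1$, and there are just two non-distinguished elements $T_1,T_2$, with $m_1+m_2=n-1$. Either $T_1$ is neutral and $\kappa_2\ge n-4$, or $T_2$ is of the first kind and $\kappa_1=2m_1=n-4$. Again Proposition \ref{crit} applies.

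\subsection{The case $b\ge0$ in ranks four and six}
We write $\nu$ for the number of neutral elements. One configuration is excluded in every rank.

\begin{lemma}\label{ell}
For $n=2j\ge4$, no irreducible symplectic tuple consists of four neutral elements and, up to sign, a transvection.
\end{lemma}
\begin{proof}
Twist the last element to be a transvection, and let $\chi=(-1,-1,-1,-1,1)$. For $\Lambda^2V\otimes\chi$, the sum of ranks in \eqref{scott} is $4(j^2-j)+2j-2<2j(2j-1)$. Hence $V\cong V\otimes\chi$. So $V$ is induced from an irreducible system of rank $j$ on an elliptic curve, whose only nontrivial local monodromy is a transvection. Its monodromy group is generated by $A,B$ with $\rk(AB-BA)=1$. Such matrices have a common eigenvector \cite{La}, a contradiction.
\end{proof}

\subsubsection{The group $\Sp_4$}
Every non-neutral element has $w=4$, so by \eqref{dim} there are $2-b$ of them. We list $\nu$, followed by their values of $r$:
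\[(5;\,),\quad(4;1),\quad(3;3),\quad(3;1,1),\quad(2;1,3),\quad(1;3,3),\quad(2;2,2).\]
In the first case (A) leads to $\SO_6$. The second is excluded by Lemma \ref{ell}. In the others, numbering neutral elements first gives $\kappa_1=4$ and $d\le4$.

The only exception is the last case when both non-neutral elements have the form $\operatorname{diag}(x,x,x^{-1},x^{-1})$. Let $\chi$ be $-1$ at the two neutral points. Then \eqref{scott} gives $h^0(\Lambda^2V\otimes\chi)\ge2$, contrary to Schur's lemma.

\subsubsection{The group $\Sp_6$}
No element is balanced, so $b=0$ and all $E_i=0$. By Lemma \ref{num}(b) all $r_i\ge4$. Hence $k=3$ and all $m_i=2$. The equation $E=0$ and the parity rule leave two possibilities:
\[T_i\sim\operatorname{diag}(1,1,-1,-1,x,x^{-1}),\qquad\text{or}\qquad T_i\sim\xi_i\,g_i\otimes1_2,\]
where $\xi_i=\pm1$ and $g_i\in\SL_3$ is cyclic with eigenvalue $1$. In the first case let $\xi_i$ be either sign.

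If we can arrange $\xi_1\xi_2\xi_3=-1$, then (A) gives an orthogonal tuple of rank six. By (M1), each $-\xi_i^*$ has multiplicity $0$ or $4$ in it. So this tuple lies in $\SO_6$.

Otherwise, after a twist, all $T_i\sim g_i\otimes1_2$. As an $\SL_3$-module, $\Lambda^3(\CC^3\otimes\CC^2)=\mathfrak{sl}_3^{\oplus2}\oplus\CC^4$. So each $T_i$ fixes a six-dimensional subspace of the $14$-dimensional module $\Lambda^3V/V$. By \eqref{scott}, the monodromy group fixes a plane in this module pointwise. The invariants of $\Sp_6$ on $\Lambda^3V/V$ are generated by one quartic \cite{Ig}, so the plane contains a nonzero unstable vector. Its stabilizer lies in a proper parabolic subgroup \cite{Ke}. This contradicts irreducibility.

\subsubsection{The group $\Or_6$}
We may assume that at least two elements have determinant $-1$. By the parity rule, both strings of such an element start with an odd column. The possibilities are:
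\[
\begin{array}{c|c|c|c|c|c|c}
\text{strings}&(5),(1)&(3),(3)&(3,2),(1)&\text{other, starting }3,1&\multicolumn{2}{c}{\text{starting }1,1}\\\hline
r&1&3&3&3&4&5\\
w&6&6&6&10&6&6
\end{array}
\]
By \eqref{dim}, there are exactly two such elements, both have $w=6$, $b=0$, and the rest are neutral. Their values of $r$ are $(5,1)$, $(5,4)$ or $(3,3)$. In the first two cases $d=2$.

In the third case $k=4$. Let $\chi=\det V$, and let $\pi\colon\PP^1\to\PP^1$ be the corresponding double cover, with involution $\iota$. On $\Lambda^2V\otimes\chi$, the rank of $T_i-1$ is $6$ for a neutral element and for the strings $(3),(3)$. It is $12$ for the strings $(3,2),(1)$.

If $(3),(3)$ occurs twice, \eqref{scott} contradicts Schur's lemma. Otherwise $V\not\cong V\otimes\chi$, so $\pi^*V$ is irreducible. If $(3),(3)$ occurs once, then $\Hp(\Lambda^2V\otimes\chi)=0$. So $\pi^*V$ is $\SO_6$-rigid, and $V\subset\pi_*\pi^*V$ is constructible.

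It remains to exclude that $(3,2),(1)$ occurs twice. Write $\pi^*V=\Lambda^2W$ with $W$ in $\SL_4$. Then $W$ has six singular points $q$, and at each an eigenspace of dimension three, with eigenvalue $\xi_q$ say. Elements of $\Or_6\setminus\SO_6$ exchange the half-spin representations. Hence $W\cong\theta W$, where $\theta W=\iota^*W^\vee\otimes L$ and $L$ has monodromy $\xi_q\xi_{\iota q}$ at $q$. The fixed space of $\theta$ on $\Hp(\End W)$ is $\Hp(\mathfrak{so}(V))=0$.

The system $Y=\MC_\xi W$ has rank two and six non-scalar local monodromies. By (M2) it is fixed by the operation $\theta$ formed with the $\xi_q^*$. By Lemma \ref{ext}, $\theta$ fixes no nonzero vector of $\Hp(\End Y)$. The twisting system is $\iota$-invariant, so the isomorphism $Y\cong\theta Y$ has scalar square. It therefore descends $\End_0Y$ to an $\SO_3$-system $Z$ with four nontrivial local monodromies. The fixed space is $\Hp(Z)$, which has dimension at least $8-6$ by \eqref{scott}. This is a contradiction.

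\subsection{The case $b\ge0$ in odd rank $n\ge7$}
No element is balanced, so $b=0$ and all $E_i=0$. Each element thus has $S=m-o\le m-1$, hence at most one column smaller than $m$. It also has $r\ge(n-1)/2$.

For $n\ge9$ it follows that the distinguished element is cyclic. For $n=7$, the columns $(4,3)$ and $(2,2,2,1)$ with $o=1$ violate the parity rule. So all $r_i\in\{4,6\}$, and $\sum r_i=14$ again gives a cyclic element.

The other $r_i$ sum to $n+1$. Hence there are two other elements, with $m_1+m_2=n-1$. Lemma \ref{num}(d) gives $\kappa_i\ge2m_i-1$, so $d\le4$. If $d=4$, then $\kappa_1=2m_1-1$, a string of $T_1$ starts with $(m_1,m_1-1)$, and $o=1$. Any further column would increase $\kappa_1$ or $o$. So $\kappa_1=n$, and Proposition \ref{crit} applies.

\subsection{The case $b\ge0$ in even rank $n\ge8$}
Let $T_k$ be the distinguished element. In this subsection $\sum'$ runs over the other elements, and Lemma \ref{num}(c) is used throughout.

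\subsubsection{The case $r_k=1$}
Here $w_k=n$. If $b\ge1$, then $\sum'w_i\le2$, so all other elements are neutral. Then \eqref{dim} gives $\eps=b=1$ and $\nu=4$, which Lemma \ref{ell} excludes.

So $b=0$, $\sum'w_i=n$ and $\sum'r_i=2n-1$. Two non-neutral elements would both be balanced with four columns, and then $n/2$ would divide $\sum'r_i$. Hence there is exactly one, with $w=n$ and $r\in\{n-1,\,n/2-1\}$. If $r=n-1$, then $\nu=2$ and $d=2$.

If $r=n/2-1\ge3$, then \eqref{top} gives
\[2=E-r=\sum_{c\text{ not the top}}c(r+1-c-\eta).\]
With a single term the sum is $0$ or $2r$. With several terms it is at least $2(r-1)$. Both are impossible.

\subsubsection{The case of a cyclic element}
Here $|E_k|\le1$, and $E_k=1$ in $\Sp_n$. If $b\ge1$, then $b=1$, $\sum'w_i\le4$ and $\sum'r_i=n+2$. So $n=8$, with one neutral element and one balanced element with four columns. Then $d=4$.

Now let $b=0$. Then
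\[\textstyle\sum'r_i=n+1,\qquad\sum'E_i\le1,\qquad\sum'w_i\le n+2 .\]
If $\nu=2$ among the other elements, one element with $r=1$ remains, and $d=2$.

Suppose that none of them is neutral. Then there are two, with $r_1=m_2+1\le n/2$, say. If $r_1=n/2$, then $T_2$ is not balanced and $E_1\ge2$, which is impossible. Hence
\[E_1\ge r_1(n-2r_1-1)\ge m_2+1,\qquad E_2\ge-m_2,\]
and equality holds throughout. This gives $\kappa_1=n$ and $\kappa_2=2m_2=n-4$, so $d=4$.

Suppose finally that only $T_1$ is neutral. Two or more further non-distinguished elements would all have $r\le n/2$, one of them with $r<n/2$. Their $w_i$ would sum to more than $3n/2-2\ge n+2$. So $k=3$, and $m:=m_2=n/2-1\ge3$.

In $\Or_n$ we have $E_2\le m+2=r_2$. Lemma \ref{num}(d) gives $\kappa_2\ge n-4$, and we are done.

In $\Sp_n$ the number $m$ is odd and $E_2=m$, that is, $S=o$ for $T_2$. The alternating sum of each string is even, so $S=o\le2m-2$. Hence at most two columns are smaller than $m$. If they summed to $m+2$, both would lie in $\{1,m-1\}$, forcing $m=4$. So two columns equal $m$, and the rest sum to $2$. If the two columns $m$ start different strings, then $d=2$.

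Otherwise $m-1\le S=o\le2$, so $T_2$ has columns $(3,3,2)$ and $n=8$. Apply (A), selecting the first column of the string which contains the column $2$, and adjusting the sign at $s_1$. Put $\rho=\rk(T_2-\xi_2)$. The new tuple is orthogonal of rank $n'\le4+\rho+8-8$. By (M1) it has $\kappa_1=n'$. The quotient of dimension $\rho$ is annihilated by a polynomial $X^2-aX+1$, so $\kappa_2\ge\rho$. Hence $d\le4$.

\subsubsection{The case $t(T_k)\ge7$ and $m:=m_k\ge2$}
Here $n\ge10$ and $w_k\ge7(m-1)+n-2m$. By \eqref{dim},
\[\textstyle0\le\sum'w_i\le n+7-5m-(n-2)b .\]
Hence $b=0$ and $m<n/2$. Moreover every other element has $r_i\ge n/2$, and at most one is not neutral. Since $\sum'r_i=n+m$, we get $k=3$, with $T_1$ neutral and $\mu:=m_2=n/2-m$. For $T_2$ the inequality becomes
\begin{equation}\label{last}
S+p\le2\mu+7-5m .
\end{equation}
So at most one column of $T_2$ is smaller than $\mu$.

If $\mu>2m$, the columns are $(\mu,\mu,2m)$ and $p\ge2m$. Then \eqref{last} gives $2(m-1)(\mu-2m)+3m\le7$, which is false. If $T_2$ is balanced, then $\mu\mid m$, and \eqref{last} gives $n\le8$. Therefore $S+p\ge\mu$ and $5m-7\le\mu\le2m$. So $m=2$, and $T_2$ has columns $(3,3,3,1)$ or $(4,4,4)$.

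In $\Or_n$, three equal columns give $\kappa_2=2\mu=n-4$, so $d=4$. In $\Sp_n$ we have $n=12$ and $w_2\ge8$. Hence $w_3=t(T_3)+p+8\le16$, so $T_3$ has $p\le1$. Thus all three elements have a top. Selecting the tops in (A) gives an orthogonal tuple with the same columns and $\kappa_1=n$, and again $d=4$.

This proves Theorem \ref{main}, granting Proposition \ref{crit}.

\section{Translation to difference modules}\label{diff}

\subsection{The Mellin transform}
Let $F=\CC(s)$. A \emph{difference module} is a finite-dimensional $F$-vector space with a bijection $\tau$ which is semilinear for $s\mapsto s+1$. The Mellin transform of a holonomic module $N$ on $\mathbb G_m$ is $N\otimes_{\CC[s]}F$, where $s=-z\partial_z$ and $\tau=z$.

We use the following facts from \cite{LS,GL}, see also \cite{K2}. The Mellin transform identifies difference modules with holonomic modules modulo extensions of Kummer modules $z^a$. It takes multiplicative convolution to tensor product, with unit $\delta_1$. The dual of $N$ is $N^\vee=\iota^*\mathbb DN$, where $\iota(z)=1/z$.

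Over the field of Puiseux series in $1/s$, a difference module is an iterated extension of rank one modules, its \emph{formal types} \cite[Section 2]{Ga}. A type is given by $\tau e=c\,s^a(1+a_1s^{-1/q}+\dots+a_qs^{-1})e$, with $a\in\QQ$ and $a_q$ taken modulo $\QQ$. The group of types modulo the constants $c$ is torsion free.

Let $\cO=\CC[s][(s-a)^{-1}:a\in\QQ]$. Let $\cT$ be the category of difference modules which have constant formal types and an $\cO$-lattice $\Lambda$ with $\tau\Lambda=\Lambda$. This lattice is unique, since $\tau$ preserves no nonempty finite set of points. The category $\cT$ is closed under subquotients, duals and tensor products.

\begin{lemma}\label{dict}
A simple holonomic module $N$ which is not Kummer is regular and quasi-unipotent if and only if its Mellin transform $M$ lies in $\cT$. The formal types of $M$ are then the singular points of $N$ in $\mathbb G_m$.
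\end{lemma}
\begin{proof}
Let $N$ be regular and quasi-unipotent. A generator is annihilated by an operator $\sum z^jp_j(s)$ whose first and last coefficients have rational roots. This gives the lattice. By the stationary phase theorem of \cite{Ga}, the formal germ of $M$ at infinity is the sum of the local Mellin transforms of $N$. Regular germs at $0$ and $\infty$ contribute nothing. A germ $(z-c)^a$ with $a\in\QQ$ contributes the type $c$.

Conversely, let $M\in\cT$. At infinity there is a lattice on which $\tau=C+C_1/s+\cdots$, where $C$ is diagonal and invertible, and the diagonal blocks of $C_1$ belonging to the eigenvalues of $C$ have rational eigenvalues. Vector bundles on $\PP^1\setminus\{0\}$ are trivial, so some $\cO$-basis of $\Lambda$ also spans this lattice. In that basis $\tau=P(s)/Q(s)$, where $P$ is a polynomial matrix, $Q$ is a monic polynomial, and $Q$ and $\det P$ have rational roots.

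The differential system given by this recurrence has leading coefficient $z-C$. It is Fuchsian, and up to signs and integers its exponents are the roots of $Q$ and $\det P$ and the eigenvalues of the blocks of $C_1$. Its Mellin transform is $M$, so $N$ is one of its composition factors.
\end{proof}

Call $M\in\cT$ \emph{constructible} if each composition factor comes from a punctual module or from a geometrically constructible local system. This property passes to subquotients and tensor products.

\subsection{Parabolic classes}
We now view regular holonomic modules as perverse sheaves. Represent a semisimple $M\in\cT$ by a semisimple perverse sheaf $N$ without Kummer summands. Let $i$ be the inclusion of $1\in\mathbb G_m$, and let $P(M)$ be the image of the Gysin map
\[H^{-1}i^*N\longrightarrow H^1i^!N=\Ext^1(\delta_1,N).\]
Extensions between such sheaves have no Kummer subquotients, so their classes inject into those of difference modules. Thus $P$ is an additive subfunctor of $\Ext^1({\bf1},-)$. It depends only on the germ of $N$ at $1$.

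\begin{lemma}\label{par}
Let $M\in\cT$ come from a semisimple local system $A$ without Kummer summands. Then $P(\End M)=\Hp(\End A)$ inside $\Ext^1({\bf1},\End M)=\Ext^1(M,M)$.
\end{lemma}
\begin{proof}
Let $N$ be the middle extension of $A[1]$, and let $A$ be lisse on $U$. Let $N_!\to N_*$ be the canonical map between the two convolutions of $N^\vee$ and $N$. Both are perverse, the kernel and cokernel are lisse on $\mathbb G_m$, and the image $N_0$ represents $\End M$ \cite{GL}. Consider
\[H^1_c(U,\End A)\to H^{-1}i^*N_!\to H^{-1}i^*N_0\to H^1i^!N_0\to H^1i^!N_*\to H^1(U,\End A).\]
By base change, $H^{-1}i^*N_!=H^1_c(\mathbb G_m,j_*A^\vee\otimes j_*A)$, so the first map is onto. The second is onto because the kernel above is lisse, and the fourth is injective because the cokernel is lisse. By adjunction, $H^1i^!N_*=\Ext^1(N,N)$, compatibly with the duality in $\cT$. The last map is restriction to $U$. It is injective because $N$ has no punctual subquotient.

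The Gysin map of the point $1$ pulls back under multiplication to the Gysin map of the antidiagonal. Over $U$, the latter is the purity isomorphism. Hence the composite is the natural map $H^1_c\to H^1$, whose image is $\Hp(\End A)$.
\end{proof}

In particular, a rank one object of $\cT$ is punctual or linearly rigid, because $P({\bf1})=0$. So it is constructible.

Let $\Delta=\{s\mapsto\pm s+a:a\in\mathbb Z\}$ and $\phi(z)=z+1/z$. Extending the action of $\tau$ to a semilinear action of $\Delta$ amounts to an $\iota$-equivariant structure on the sheaf. For $A$ as in the lemma, this is a descent $A=\phi^*Y$, and then
\begin{equation}\label{equiv}
P(\End M)^\Delta=\Hp(\End Y).
\end{equation}
Such symmetric difference equations are studied in \cite{Ra}.

\subsection{The orthogonal module of a rigid tuple}
Let $V$ be rigid and not linearly rigid. Place $s_1,s_2,s_3$ at $2,-2,\infty$. Twist by signs at $s_3,s_4,\dots$ so that $\rho_i=\rk(T_i-1)$ for $i\ge4$. The next construction is an algebraic form of Koornwinder's factorization of the Jacobi transform into two fractional integrals and a Fourier transform \cite{Ko}.

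\begin{lemma}\label{jac}
There is a Katz equivalent system $V'$ such that the Mellin transform $M$ of $\phi^*V'$ has the following properties.
\begin{enumerate}
\item[(a)] $\dim M=d$. If $\kappa_1=n$, then $1$ is not a formal type of $M$.
\item[(b)] $M$ has a nondegenerate $\Delta$-equivariant symmetric form with values in a rank one $\Delta$-module $L$. This $L$ does not depend on the positions of $s_4,\dots,s_k$.
\item[(c)] $P(\mathfrak{so}(M))^\Delta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work with regular connections over $F$. Their parabolic cohomology is the de Rham cohomology of the middle extension. Twists and middle convolutions with rational exponents commute with extensions and automorphisms of the ground field. Their local effect can be checked after embedding $F$ into $\CC$.

The connection $K_0=\phi_*z^s$ has rank two, exponents $0,\frac12$ at $\pm2$, and exponents $\pm s$ at $\infty$. It carries a semilinear action of $\Delta$ and an invariant symmetric form. In the symplectic case put $K=K_0$.

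In the orthogonal case choose roots of unity $x_1,x_2$ with $\kappa_i=\dim\ker(T_i-x_i)(T_i-x_i^{-1})$. Apply to $K_0$ the convolution $\MC_\mu$, then the twist at $-2$ and $\infty$ which makes the other eigenvalue at $-2$ equal to $1$, and then $\MC_{\mu'}$. The rank stays two, and the eigenvalue ratios at $2$ and $-2$ become $-\mu\mu'$ and $-\mu'/\mu$. Choose $\mu,\mu'$ so that these are $x_1^2$ and $x_2^2$. A final twist gives a connection $K$ with non-scalar monodromies having eigenvalues $x_i^{\pm1}$ at $s_i$, for $i=1,2$. The action of $\Delta$ is carried along. The connection $\Lambda^2K$ is trivial, so $K$ has a skew form with values in a rank one $\Delta$-module.

In both cases $K_0=uK$ for a sequence $u$ of Katz operations defined over $\CC$. Put $V'=uV$ and $J(W)=\Hp(\Hom(K,W))$. Let $W$ be $V$ or a parabolic self-extension of $V$. Lemma \ref{ext} and the projection formula give natural $\Delta$-equivariant isomorphisms
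\[J(W)\cong\Hp(\Hom(K_0,uW))\cong\Hp(z^{-s}\otimes\phi^*uW).\]
The last space is the Mellin transform of the middle extension of $\phi^*uW$. In particular $M=J(V)$. The system $\phi^*V'$ has no Kummer summand, since $V'$ is not linearly rigid.

For $\Hom(K,V)$, the ranks in \eqref{scott} are $2n-\kappa_1$, $2n-\kappa_2$, $2n$, and $2\rho_i$ for $i\ge4$. Hence $\dim M=d$. If $\kappa_1=n$, then $T_1$ is annihilated by the minimal polynomial of the monodromy of $K$ at $s_1$. By (M1) this property is preserved by $u$. So the monodromy of $V'$ at $2$ has square $1$, and $\phi^*V'$ is lisse at $z=1$. This proves (a).

Poincar\'e duality and the form on $K$ give $J(W^\vee)\cong J(W)^\vee\otimes L$, naturally in $W$. Here $L$ depends only on $K$. The system $\Hom(K,V)$ has a skew form in both cases, so the cup product on $M$ is symmetric. This proves (b).

By Lemma \ref{ext} and \eqref{equiv}, $J$ maps $\Hp(\End V)$ isomorphically onto $P(\End M)^\Delta$. It commutes with dualizing extensions. On the target, this involution is again minus the adjoint, with fixed space $P(\mathfrak{so}(M))^\Delta$. So (c) follows from the rigidity of $V$.
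\end{proof}

\subsection{Proof of Proposition \ref{crit}}
We may assume that $V$ is not linearly rigid. As $V'\subset\phi_*\phi^*V'$, it suffices to show that $M$ is constructible. This is known for $d=1$, so let $2\le d\le4$.

\emph{Splitting the form.} The module $L$ is a quotient of $M\otimes M$, so it lies in $\cT$. The form is perfect on the $\cO$-lattices. For even $d$, its discriminant $D\in\cO^\times$ has the property that $\tau(D)/D$ is a square. The parity of the order of $D$ is thus constant on $\mathbb Z$-orbits, and $D$ is a square. By Tsen's theorem, and because $\cO$ is a principal ideal domain, the form is split over $\cO$ up to scaling, for every $d$.

Let $\Delta'\subset\Delta$ be the subgroup of index at most two which acts by proper similitudes. For $d=3$ put $\Delta'=\Delta$. Twisting by $z^{1/2}$ exchanges the two classes of reflections in $\Delta$ and preserves $P$. So we may assume that $\Delta'$ is $\Delta$, $\langle\tau\rangle$, or $\langle\tau^2,\,s\mapsto-s\rangle$.

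In the last case we use $s/2$ as the variable for $\Delta'$-modules. Restriction and induction then correspond to direct and inverse image under $z\mapsto z^2$. The inverse image preserves $P$, since this map is a local isomorphism at $1$ and commutes with $\iota$. In all cases it suffices to show that the restriction of $M$ to $\Delta'$ is constructible.

\emph{Decomposing $M$.} For $d=2$, the group $\Delta'$ preserves the two isotropic lines. So $M$ restricts to a sum of rank one modules, and we are done.

For $d=3,4$, the groups of proper similitudes are $\mathbb G_m\times{\rm PGL}_2$ and $(\GL_2\times\GL_2)/\mathbb G_m$. Since $\operatorname{Pic}\cO=0$, the generators of $\Delta'$ lift to semilinear maps of one or two copies of $\cO^2$. The lift of a reflection $\sigma$ has as its square a $\sigma$-invariant unit of $\cO$. Every such unit is of the form $f\cdot\sigma(f)$ with $f\in\cO^\times$, so we can rescale the lift to an involution. The group $\Delta'$ is infinite cyclic or a free product of two reflections. We thus obtain $\Delta'$-modules $R_i$ of rank two and $L_1$ of rank one, with
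\[M\cong\End_0R_1\otimes L_1\quad(d=3),\qquad M\cong R_1\otimes R_2\otimes L_1\quad(d=4).\]
The module $\mathfrak{so}(M)$ is the sum of the $\End_0R_i$. If $\Delta'\ne\Delta$, it is induced from either of them. Hence $\End R_i\in\cT$, and Lemma \ref{jac}(c) gives
\begin{equation}\label{van}
P(\End R_i)^{\Delta'}=0 .
\end{equation}

\emph{The $R_i$ can be chosen in $\cT$.} The two formal types of $R_i$ have constant ratio, and their product is the type of $\det R_i$. The translation acts on $\det R_i$ by a unit of $\cO$. If this unit has degree zero, its type is constant, and $R_i\in\cT$ by torsion freeness. The degree is zero if $\Delta'$ is generated by two involutions.

Let $\Delta'=\langle\tau\rangle$, so that $d=4$, and absorb $L_1$ into $R_2$. The two degrees have sum zero. If they are even, a rank one twist makes them zero. Suppose they are odd. Then the types of each $R_i$ are conjugate under $s^{1/2}\mapsto-s^{1/2}$, and so differ by a sign. Hence $M$ has types $c,c,-c,-c$, and $L=\det R_1\otimes\det R_2$ has type $c^2$.

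As $L$ is a $\Delta$-module, $c^2=\pm1$. The hypothesis $\kappa_1=n$ and Lemma \ref{jac}(a) exclude $c=\pm1$. So $L$ has type $-1$, and all singularities of $M$ lie over one point, say $s_4=0$. Move $s_4$ slightly, keeping the tuple fixed. The new module has the types $c'$ and $1/c'$, with $c'^2\ne-1$. It still has a nondegenerate form with values in $L$, so its types are permuted by $x\mapsto-1/x$. This is impossible. Thus $R_i\in\cT$, and then $L_1\in\cT$ as well.

\emph{Conclusion.} If $R_i$ is reducible as a difference module, its factors have rank one and are constructible. Otherwise it comes from an irreducible quasi-unipotent local system $A$, by Lemma \ref{dict}. If $\Delta'=\langle\tau\rangle$, then $A$ is linearly rigid by \eqref{van} and Lemma \ref{par}. If not, then $A=\phi^*Y$, and $Y$ is linearly rigid by \eqref{van} and \eqref{equiv}. Katz's theorem shows that $R_i$ is constructible. Hence so are $R_1\otimes R_1\otimes(\det R_1)^{-1}\supset\End_0R_1$, and $M$. \qed

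\section{Two numerical types}\label{rest}

Consider a triple in $\SO_{10}$ consisting of
\[\operatorname{diag}(x1_5,x^{-1}1_5),\qquad\operatorname{diag}(y1_3,1_4,y^{-1}1_3)\]
and a cyclic element. The classes have dimensions $20+30+40=2\dim\SO_{10}$. Here $b=0$, so no middle convolution lowers the rank, but $d=4$. This is a type for which the proof uses a Hadamard product of two factors of higher rank.

Consider next a quadruple in $\Sp_8$ consisting of three involutions of trace zero and $\operatorname{diag}(y1_3,1_2,y^{-1}1_3)$. The classes have dimensions $3\cdot16+24=2\dim\Sp_8$. Here $b=1$ and $d\ge8$, so neither Proposition \ref{moves} nor Proposition \ref{crit} gives a reduction. We leave open whether irreducible tuples of this type are geometrically constructible.

\end{document}
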